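# Bayesian Social Learning with Limited Attention: Newest First Fails and a Geometric Tail Is Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how a platform should order product reviews when customers are fully Bayesian but read only $c$ of them. Baek, Dinev, and Lykouris introduced this problem for customers who mistake the displayed reviews for independent samples. We characterize the steady state when customers draw correct inferences. Under *Newest First*, learning fails for every $c$ whenever the worst product is unacceptable to all customers. As $c$ grows, every equilibrium eliminates all products below an explicit cutoff, including good ones. With identical tastes, reviews have zero value, and sales converge to their minimum over all information structures.

For identical tastes, we then solve the ordering problem for every $c$. Among orderings that ignore ratings, the optimal welfare loss in a monotone equilibrium is the smaller of the loss without reviews and $\mathbb E[(\mu-\mu_0)^+(1-\mu)^c]$, where $\mu$ is the quality and $\mu_0$ is the break-even quality. This is exponentially small in $c$, whereas a random ordering loses $\Theta(1/c)$. The optimum is approached by occasionally displaying an old review whose depth is geometric with parameter $\mu_0$. With dispersed tastes, no such ordering improves on the rate $1/c$.

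## 1 Introduction

Online shoppers consult reviews before they buy, but they read only a few. Baek, Dinev, and Lykouris [BDL24] observed that this makes the order of reviews an operational decision. Under Newest First, a negative review discourages the purchase that would displace it, and so it stays on top longer than a positive one. They call the resulting revenue loss, relative to a random ordering, the *Cost of Newest First* (CoNF). They show that the random ordering maximizes revenue among orderings that ignore ratings. They also show that the CoNF disappears as the number $c$ of reviews read grows, provided that purchase probabilities stay bounded away from zero.

Their customers treat the displayed reviews as independent samples and are therefore misled by the ordering. In the Bayesian theory of learning from reviews [IMSZ19, AMMO22], customers correct for the way reviews are generated, but they see the entire history or statistics of it. One might expect that rational customers undo the CoNF, and that an unbiased sample is the most a neutral platform can offer them. We therefore ask:

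> *What do rational customers learn in the long run when each reads only $c$ reviews?*
> *Which ordering serves them best?*

Both expectations turn out to be wrong.

### 1.1 Our contribution

A product has an unknown quality $\mu$, the probability that a buyer leaves a positive review. The *break-even quality* $\mu_0$ is the quality at which the most eager customer is indifferent about buying. We call a product *good* if $\mu>\mu_0$ and *bad* otherwise. The *loss* of an ordering is the customer surplus forgone relative to full information.

**Newest First puts a floor under beliefs.** In every equilibrium, no display makes customers believe that the expected quality is below $\mu_0$. The loss is therefore bounded away from zero uniformly in $c$. With identical tastes, customers are exactly as well off as with no reviews (Theorem 1). The same holds for monotone equilibria of any ordering that uses a bounded window of recent reviews.

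**Reading more reviews does not help.** Let $\mu^\star>\mu_0$ solve $\mathbb E[\mu\mid\mu\le\mu^\star]=\mu_0$. For any taste distribution, as $c\to\infty$, products above $\mu^\star$ are fully revealed and all other products stop selling (Theorem 2). The good products between $\mu_0$ and $\mu^\star$ are lost, and the limiting CoNF can be arbitrarily large. With identical tastes, once negative reviews deter purchases, every additional review read strictly lowers sales. The limit is the worst information structure for the seller and for the customers simultaneously (Theorem 3).

**The optimal ordering has a geometric tail.** For identical tastes, we find the optimal loss over all rating-blind orderings and their monotone equilibria, for every $c$ (Theorem 4). It is exponentially small in $c$. The ordering that approaches it has a unique monotone equilibrium whenever $c$ independent negative reviews would deter a purchase.

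The construction puts the persistence of negative reviews to use. A run of $r$ negative reviews has probability $(1-\mu)^r$. If the platform looks past this run with probability of order $(1-\mu_0)^r$, the mean time between purchases is infinite exactly when $\mu\le\mu_0$. Bad products then spend almost all their time displaying only negative reviews, so a single positive review certifies a good product. An arbitrarily small perturbation of Newest First already attains the optimal exponential rate (Theorem 5).

**Dispersed tastes.** If customers disagree about which qualities are worth buying, every rating-blind ordering loses $\Omega(1/c)$, and the random ordering attains this rate (Proposition 1).

### 1.2 Key Informational Assumption and Managerial Implications

As in [BDL24], a customer observes only the $c$ displayed ratings, and we evaluate long-run averages. She does not see timestamps or the number of past reviews, and she does not know her arrival time. Under this assumption there are three implications.

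1. **Educating customers is not a remedy.** Newest First fails even when customers understand it perfectly.
2. **Old reviews should fade but never expire.** A bounded window, however long, has the same floor as Newest First.
3. **An unbiased sample can be far from optimal.** When tastes are similar, a geometric tail does much better. Its parameter depends only on the break-even quality, and the platform needs neither the ratings nor the prior to implement it.

### 1.3 Related Work and Comparison of Modeling Assumptions

**Social learning with reviews.** Our model is the Bayesian counterpart of [BDL24]. The idea of weighting a review state by its inverse purchase probability is theirs, as is the use of Jensen's inequality to compare sales across orderings. Our failure of learning is consistent with their limit result, because here the smallest equilibrium purchase probability tends to zero. The analyses of [IMSZ19, AMMO22] allow self-selection and use the full history or its summary statistics. We exclude self-selection except in Remark 1.

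**Steady states with limited records.** The argument behind our floor is that beliefs which stop the flow of new information cannot persist. Versions of it appear in [KS24] for market records, in [LPV24] for observed actions with a changing state, and in [LM23] for finite rating systems. In [LPV24] it can likewise erase the welfare gain from social learning. We do not claim this argument as new. Our contributions are the exact limiting outcome and the optimal ordering.

**Learning from samples.** Rational learning from samples of past actions or outcomes is studied in [BF04, W18, Z26], and uncertainty about one's position in [MR14]. In our model, agents have no private signal about quality, and the pool being sampled changes only after a purchase.

**Information design and incentivized exploration.** Platforms that condition recommendations on past outcomes are studied in [KMP14, CH18]. Closer to us, [IMSW20] discloses subhistories chosen without looking at outcomes, but their sizes grow with the horizon. Our sample size is fixed. The censored distribution in Theorem 1 and its comparison through convex functions are standard in Bayesian persuasion [KG11, GK16].

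**Runs and traps.** Cover [C69] used long runs to test, with finite memory, whether a Bernoulli parameter exceeds a threshold. Waiting times whose mean diverges at a critical parameter are the basis of Bouchaud's trap model [B92]. Our tail uses the same kind of divergence, and we show that it is both incentive compatible and optimal.

## 2 Model

The quality $\mu\in(0,1)$ is drawn once from a common prior $G$. This prior is atomless, has support $[0,1]$, and has mean $\bar\mu$. The price $p>0$ is fixed.

**Customer valuation and reviews.** The customer in round $t$ knows her taste $\Theta_t$, drawn independently from a distribution $\mathcal F$ with bounded support. If she buys, she receives $\Theta_t+X_t-p$ and posts the rating $X_t$. Given $\mu$, the ratings are independent $\mathrm{Bern}(\mu)$ variables, independent of tastes. Otherwise she receives zero and posts nothing.

We call $p-\Theta_t$ her *threshold* and let $\mu_0$ be the smallest point in the support of the thresholds. Tastes are *identical* if $\mathcal F$ is a point mass.

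**Assumption 1.** $0<\mu_0<\bar\mu$.

Thus nobody wants the worst product, and somebody wants the average one. Remark 2 treats the other cases.

### 2.1 Platform Decisions

The review pool is $Y=(Y_1,Y_2,\dots)$, where $Y_r$ is the rating of *rank* $r$, that is, the $r$-th newest. As in [BDL24], the initial pool is infinite and i.i.d. $\mathrm{Bern}(\mu)$.

A *rating-blind ordering* is a distribution over $c$-tuples of distinct ranks. In each round the platform draws a new tuple and displays the corresponding ratings $Z_t\in\{0,1\}^c$. This is the class of [BDL24, Appendix E], with unbounded windows allowed. Let $N(z)$ count the positive ratings in $z$, and write

$$P_\mu(z)=\mu^{N(z)}(1-\mu)^{c-N(z)},\qquad B_z(Y)=\mathbb P[\text{the display is }z\mid Y].$$

The ordering $\sigma^{\rm newest}$ displays ranks $1,\dots,c$. The ordering $\sigma^{\rm random}$ displays fresh i.i.d. ratings, and we include it in the class by setting $B_z\equiv P_\mu(z)$. Writing $\mathbb E_\mu$ for the expectation over an i.i.d. pool, every ordering satisfies $\mathbb E_\mu[B_z]=P_\mu(z)$.

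### 2.2 Customer Purchase Behavior

A *strategy* $q:\{0,1\}^c\to[0,1]$ gives the purchase probability after each display, averaged over tastes. It is *monotone* if it is nondecreasing in every rating. The purchase probability given the pool is

$$Q(Y)=\sum_z B_z(Y)q(z).$$

Let $m_\mu(z)$ be the limit of $\frac1T\sum_{t\le T}\mathbb P[Z_t=z\mid\mu]$. If the limit does not exist, we allow any weak-$*$ limit point in $L^\infty(G)$. Our results hold for every such choice, and statements about $m_\mu$ are understood $G$-almost everywhere.

The *steady state* is the pair $(\mu,Z)$ with $\mu\sim G$ and $Z\sim m_\mu$. Customers hold the posterior mean $h(z)=\mathbb E[\mu\mid Z=z]$. Define

$$D^-(x)=\mathbb P[p-\Theta<x],\qquad D(x)=\mathbb P[p-\Theta\le x].$$

Note that $D^-(x)>0$ for $x>\mu_0$ and $D(x)=0$ for $x<\mu_0$.

**Definition 1.** A strategy and its steady state form an *equilibrium* if $D^-(h(z))\le q(z)\le D(h(z))$ for every display $z$ with positive probability.

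Appendix A.3 relates this definition to games with finitely many rounds.

### 2.3 Revenue, Loss, and the Cost of Newest First

Let $\kappa(\mu)$ be the long-run purchase rate of a product of quality $\mu$. *Sales* are $\int\kappa\,dG$ and revenue is $p\int\kappa\,dG$. The CoNF is the ratio of equilibrium revenue under $\sigma^{\rm random}$ to that under $\sigma^{\rm newest}$.

Customer surplus at posterior mean $x$ is $V(x)=\mathbb E[(\Theta+x-p)^+]$, and we set

$$\mathrm{Loss}=\mathbb E[V(\mu)]-\mathbb E[V(h(Z))].$$

With identical tastes, an equilibrium has

$$\mathrm{Loss}=\int_{\mu>\mu_0}(\mu-\mu_0)(1-\kappa)\,dG+\int_{\mu<\mu_0}(\mu_0-\mu)\,\kappa\,dG. \tag{1}$$

Identical customers who see no reviews always buy, and they lose $L_\emptyset=\int_{\mu<\mu_0}(\mu_0-\mu)\,dG$. By Jensen's inequality, no equilibrium with identical tastes loses more.

We repeatedly use the fact that reweighting a nondegenerate distribution by a strictly increasing positive function strictly raises its mean.

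## 3 Newest First Puts a Floor under Beliefs

### 3.1 Steady State of a Rating-Blind Ordering

The first lemma extends the stationary distribution of [BDL24] to unbounded windows and zero purchase probabilities. Its proof is in Appendix A.1.

**Lemma 1.** For every ordering, strategy, and quality,

$$\kappa(\mu)=\frac1{\mathbb E_\mu[1/Q]}=\sum_z m_\mu(z)q(z),$$

with the conventions $1/0=\infty$ and $1/\infty=0$. If $\kappa(\mu)>0$, then

$$m_\mu(z)=\kappa(\mu)\,\mathbb E_\mu[B_z/Q]\ \ge\ \kappa(\mu)P_\mu(z).$$

The second lemma says that rational customers never abandon the market altogether.

**Lemma 2.** There is $s_0>0$, depending only on $G$, $\mathcal F$, and $p$, such that sales are at least $s_0$ whenever $q(Z)\ge D^-(h(Z))$ almost surely. Moreover, $h(Z)>\mu_0$ with positive probability.

*Proof.* Let $\gamma=(\bar\mu-\mu_0)/2$. Since $h\le1$ and $\mathbb E[h(Z)]=\bar\mu$, we have $\mathbb P[h(Z)>\mu_0+\gamma]\ge\gamma$. Take $s_0=\gamma D^-(\mu_0+\gamma)$. ∎

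**Lemma 3.** Under $\sigma^{\rm newest}$, an equilibrium exists. In every equilibrium, $q(z)>0$ for all $z$ and

$$m_\mu(z)=\frac{\kappa(\mu)P_\mu(z)}{q(z)},\qquad \frac1{\kappa(\mu)}=\sum_z\frac{P_\mu(z)}{q(z)}. \tag{2}$$

The belief $h(z)$ is a strictly increasing function of $N(z)$, and the equilibrium is monotone.

*Proof.* If $q(z)=0$ for some $z$, then $Q=0$ with positive probability at every quality. Hence $\kappa\equiv0$, which contradicts Lemma 2. Lemma 1 now gives (2).

The posterior after $z$ is proportional to $\kappa(\mu)P_\mu(z)\,dG$. One more positive rating reweights it by $\mu/(1-\mu)$ and so raises its mean. Monotonicity follows because $D(x)\le D^-(x')$ for $x<x'$. Existence is proved in Appendix A.2. ∎

Thus a Bayesian customer may read the newest reviews as independent samples, provided that she first weights her prior by the sales rate $\kappa$.

### 3.2 Learning Fails for Every Number of Reviews

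The function $x\mapsto\int_0^x(\mu-\mu_0)\,dG$ strictly decreases up to $\mu_0$, then strictly increases, and is positive at $1$. Hence there is a unique $\mu^\star\in(\mu_0,1)$ with

$$\mathbb E[\mu\mid\mu\le\mu^\star]=\mu_0.$$

Define the *censored quality* $\tilde\mu$ to be $\mu_0$ if $\mu\le\mu^\star$ and $\mu$ otherwise.

Let $\psi(r)$ be the probability that an ordering displays some review of rank at least $r$. The ordering has a *thin tail* if $\liminf_r\psi(r)^{1/r}=0$. This includes every bounded window and excludes $\sigma^{\rm random}$.

**Theorem 1 (Belief floor).** Fix $c\ge1$. In every equilibrium under $\sigma^{\rm newest}$, and in every monotone equilibrium under an ordering with a thin tail, $h(Z)\ge\mu_0$ almost surely and

$$\mathrm{Loss}\ \ge\ \int_{\mu_0}^{\mu^\star}V\,dG\ >\ 0.$$

With identical tastes, $\mathrm{Loss}=L_\emptyset$.

*Proof.* By Lemma 3, it suffices to treat monotone equilibria with a thin tail. Suppose that $q(\mathbf 0)=0$, where $\mathbf 0$ is the all-negative display. When the newest $r-1$ ratings are negative, $Q\le\psi(r)$. Therefore, for every $\mu$,

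$$\mathbb E_\mu[1/Q]\ge\sup_r\frac{(1-\mu)^{r-1}}{\psi(r)}=\infty,$$

which contradicts Lemma 2. So $q(z)\ge q(\mathbf 0)>0$ for all $z$, and this requires $h(Z)\ge\mu_0$.

Next compare $f(x)=\mathbb E[(h(Z)-x)^+]$ with $\tilde f(x)=\mathbb E[(\tilde\mu-x)^+]$. At $x=\mu_0$, both equal $\bar\mu-\mu_0$. For $x\ge\mu^\star$, Jensen's inequality gives $f(x)\le\mathbb E[(\mu-x)^+]=\tilde f(x)$. On $[\mu_0,\mu^\star]$, the function $f$ is convex and $\tilde f$ is affine. Hence $f\le\tilde f$ on $[\mu_0,\infty)$.

Averaging over thresholds gives $\mathbb E[V(h(Z))]\le\mathbb E[V(\tilde\mu)]$. The bound follows because $V$ vanishes up to $\mu_0$ and is positive above it. With identical tastes, the bound equals $\int_{\mu_0}^{\mu^\star}(\mu-\mu_0)\,dG=L_\emptyset$, which is the largest possible loss. ∎

**Remark 1 (Self-selection).** For $\sigma^{\rm newest}$, Theorem 1 remains true if the posted rating also depends on the buyer's taste and on what she read. We only need both ratings to have positive probability after every purchase. If some $q(z)=0$, the chain of the newest $c$ ratings is then almost surely absorbed in a display at which nobody buys. This contradicts Lemma 2, and the rest of the proof is unchanged.

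## 4 Reading More Reviews Does Not Remove the Cost of Newest First

### 4.1 Exact Limit of All Equilibria

The bound in Theorem 1 is attained in the limit, and we can identify which products pay for it.

**Theorem 2 (Censorship).** For each $c$, select any equilibrium under $\sigma^{\rm newest}$. As $c\to\infty$,

$$\mathbb E|h(Z)-\tilde\mu|\to0,\qquad \kappa(\mu)\to D(\mu)\mathbf 1\{\mu>\mu^\star\}\ \text{ in }L^1(G).$$

Consequently,

$$\mathrm{Loss}\to\int_{\mu_0}^{\mu^\star}V\,dG,\qquad \mathrm{CoNF}\to\frac{\int_{\mu_0}^1D\,dG}{\int_{\mu^\star}^1D\,dG}>1.$$

Intuitively, bad products accumulate at the all-negative display. Some customers must still be willing to buy there, so enough good products must accumulate there too.

Say that *$c$ negative reviews deter* if

$$\int(\mu-\mu_0)(1-\mu)^c\,dG<0,$$

that is, if nobody would buy after $c$ independent negative ratings. If this holds for $c$, it holds for $c+1$. It also holds for all large $c$, since the posterior then concentrates at zero. The next result is proved in Appendix B.

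**Theorem 3 (The worst information structure).** Suppose that tastes are identical.

(a) The equilibrium under $\sigma^{\rm newest}$ is unique, and $\kappa(\mu)=1/(1+A(1-\mu)^c)$ for a constant $A\ge0$. This constant is positive exactly when $c$ negative reviews deter.

(b) If $c$ negative reviews deter, sales with $c+1$ reviews are strictly lower than with $c$.

(c) As $c\to\infty$, sales converge to $1-G(\mu^\star)$. No signal about $\mu$, of any kind, induces lower sales from Bayesian customers.

**Example 1.** Let $G$ be uniform and tastes identical, with $\mu_0<1/2$. Then $\mu^\star=2\mu_0$, and the limiting CoNF is $(1-\mu_0)/(1-2\mu_0)$. It is unbounded as $\mu_0\uparrow1/2$. At $\mu_0=0.4$, every product with quality between $0.4$ and $0.8$ stops selling, although all customers would want it.

### 4.2 Products below the Cutoff Stop Selling (Proof of Theorem 2)

We first show that only the all-negative display can become a trap.

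**Lemma 4.** There is $\underline q>0$, independent of $c$, such that every equilibrium under $\sigma^{\rm newest}$ has $q(z)\ge\underline q$ for all $z\ne\mathbf 0$.

*Proof.* By (2),

$$\frac1{m_\mu(\mathbf 0)}=q(\mathbf 0)\sum_z\frac{(\mu/(1-\mu))^{N(z)}}{q(z)},$$

so $m_\mu(\mathbf 0)$ decreases in $\mu$. The posterior $\pi$ after $\mathbf 0$ therefore puts mass at least $G(\mu_0/2)$ on $[0,\mu_0/2]$. Its mean is at least $\mu_0$ by Theorem 1. Hence its variance is at least $v=G(\mu_0/2)\mu_0^2/4$.

For $z\ne\mathbf 0$, the posterior is $\pi$ reweighted by $\mu$ and then by a further increasing function. Thus

$$h(z)\ge\frac{\mathbb E_\pi[\mu^2]}{\mathbb E_\pi[\mu]}=h(\mathbf 0)+\frac{\mathrm{Var}_\pi(\mu)}{h(\mathbf 0)}\ge\mu_0+v.$$

Take $\underline q=D^-(\mu_0+v)$. ∎

*Proof of Theorem 2.* Define $y_c\in[0,1)$ by $q(\mathbf 0)=(1-y_c)^c$. By (2) and Lemma 4,

$$m_\mu(\mathbf 0)=\frac{a_c}{a_c+b_c},\qquad \kappa(\mu)=\frac1{a_c+b_c},$$

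where

$$a_c=\Big(\frac{1-\mu}{1-y_c}\Big)^c,\qquad b_c=\sum_{z\ne\mathbf 0}\frac{P_\mu(z)}{q(z)}\in[\mu,1/\underline q].$$

Consider a subsequence along which $y_c\to y\in[0,1]$. Then $m_\mu(\mathbf 0)\to1$ for $\mu<y$, and $m_\mu(\mathbf 0)\to0$ for $\mu>y$. We claim that $y=\mu^\star$.

Suppose that $y=0$, and fix $\eta\in(0,\mu_0/3)$. For large $c$, we have $\kappa\ge1/(1+1/\underline q)$ on $[\eta,2\eta]$. The posterior after $\mathbf 0$ is proportional to $\kappa(\mu)(1-\mu)^c\,dG$, so its mass above $3\eta$ is at most

$$\frac{(1+1/\underline q)(1-3\eta)^c}{G([\eta,2\eta])\,(1-2\eta)^c}\to0.$$

This contradicts $h(\mathbf 0)\ge\mu_0$.

Hence $y>0$. Dominated convergence gives $h(\mathbf 0)\to\mathbb E[\mu\mid\mu\le y]$, and this limit is at least $\mu_0$. It cannot exceed $\mu_0$, because $D^-(h(\mathbf 0))\le q(\mathbf 0)=(1-y_c)^c\to0$. This proves the claim.

So, along the whole sequence, $h(\mathbf 0)\to\mu_0$ and $q(\mathbf 0)\to0$. Moreover, the events $\{Z=\mathbf 0\}$ and $\{\mu\le\mu^\star\}$ differ with vanishing probability.

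For $z\ne\mathbf 0$ we have $m_\mu(z)\le P_\mu(z)/\underline q$. The binomial variance then gives

$$\mathbb E\big[|\mu-N(Z)/c|;\,Z\ne\mathbf 0\big]\le\frac1{2\underline q\sqrt c}.$$

By conditional Jensen, the same bound holds with $h(Z)$ in place of $\mu$. Therefore

$$\mathbb E\big[|h(Z)-\mu|;\,Z\ne\mathbf 0\big]\le\frac1{\underline q\sqrt c}, \tag{3}$$

and $\mathbb E|h(Z)-\tilde\mu|\to0$.

Since $G$ is atomless, $D$ is continuous at $G$-almost every point. Thus $q(Z)-D(\mu)\mathbf 1\{\mu>\mu^\star\}\to0$ in probability. Conditioning on $\mu$ gives the limit of $\kappa$. The limit of the loss follows because $V$ is Lipschitz.

Under $\sigma^{\rm random}$, the argument for (3) gives $\mathbb E|h(Z)-\mu|\le1/\sqrt c$. Sales then converge to $\int D\,dG$, which gives the limit of the CoNF. ∎

**Remark 2 (Assumption 1 marks the boundary).** If $\mu_0\le0$, Newest First does aggregate information. Lemma 3 still holds. For any $\eta>0$, the argument for (3) applies on $\{h(Z)>\eta\}$ with $\underline q=D^-(\eta)$. The complementary event contributes at most $2\eta$ to $\mathbb E|h(Z)-\mu|$.

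If $\mu_0\ge\bar\mu$, equilibrium sales are zero. Otherwise every $q(z)$ would be positive, so $h(Z)$ would be nonconstant and at least $\mu_0$, which forces $\bar\mu>\mu_0$.

## 5 The Optimal Ordering Has a Geometric Tail

Tastes are identical in this section, except in Section 5.4.

### 5.1 Optimal Loss among Rating-Blind Orderings

**Definition 2.** For $w\ge c$ and $\varepsilon\in(0,1/2]$, the ordering $\sigma^{\rm tail}(w,\varepsilon)$ draws $c$ distinct ranks uniformly from $\{1,\dots,w\}$, in uniformly random order. With probability $\varepsilon$, it replaces a uniformly chosen one by rank $w+J$, where

$$\mathbb P[J=j]=\mu_0(1-\mu_0)^{j-1},\qquad j\ge1.$$

Let $q^\star(z)=\mathbf 1\{z\ne\mathbf 0\}$ be the strategy that buys unless every displayed review is negative. Define

$$\Lambda_c=\int_{\mu>\mu_0}(\mu-\mu_0)(1-\mu)^c\,dG\ \le\ (1-\mu_0)^{c+1}.$$

**Theorem 4 (Optimal ordering).** Fix $c\ge1$. The infimum of the loss over rating-blind orderings and their monotone equilibria equals $\min\{L_\emptyset,\Lambda_c\}$. More precisely:

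(a) Every monotone equilibrium of every rating-blind ordering has $\mathrm{Loss}\ge\min\{L_\emptyset,\Lambda_c\}$.

(b) If $\Lambda_c<L_\emptyset$, then $q^\star$ is an equilibrium under $\sigma^{\rm tail}(w,1/w)$ for all large $w$. Its loss converges to $\Lambda_c$ as $w\to\infty$.

(c) If $c$ negative reviews deter, then $\Lambda_c<L_\emptyset$. For all large $w$, the strategy $q^\star$ is then the only monotone equilibrium under $\sigma^{\rm tail}(w,1/w)$.

The condition in (c) cannot be dropped. If it fails, always buying is an equilibrium under every rating-blind ordering.

Since $\Lambda_c^{1/c}\to1-\mu_0$, the next result shows that the optimal exponential rate does not need a long window. The ordering $\sigma^{\rm tail}(c,\varepsilon)$ shows exactly the $c$ newest reviews with probability $1-\varepsilon$.

**Theorem 5 (A small change to Newest First suffices).** If $(1-\mu_0)^c<\varepsilon\mu_0L_\emptyset$, then $q^\star$ is an equilibrium under $\sigma^{\rm tail}(c,\varepsilon)$, and

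$$\mathrm{Loss}\le\frac{(1-\mu_0)^c}{\varepsilon\mu_0}.$$

**Example 2.** Let $G$ be uniform and $\mu_0=0.4$. Then $L_\emptyset=0.08$ and $\Lambda_c=0.6^{c+2}/((c+1)(c+2))$. Under $\sigma^{\rm random}$, the count $N(Z)$ is uniform and $h=(N+1)/(c+2)$. The losses are as follows.

| Ordering | $c=1$ | $c=2$ | $c=5$ | $c=10$ |
|---|---|---|---|---|
| Newest First | 0.080 | 0.080 | 0.080 | 0.080 |
| Random | 0.047 | 0.030 | 0.018 | 0.010 |
| Optimal | 0.036 | 0.011 | 0.00067 | 0.000016 |

### 5.2 The Tail Eliminates Exactly the Bad Products (Proof of Theorem 5)

Write $\lambda=1-\mu_0$ and

$$K=\sum_{r=1}^wY_r,\qquad S=\sum_{j\ge1}\mu_0\lambda^{j-1}Y_{w+j}.$$

Under $\mathbb E_\mu$, these two variables are independent. Let $Q^\star=1-B_{\mathbf 0}$ be the purchase probability under $q^\star$. Then

$$Q^\star=\varepsilon S\ \text{ if }K=0,\qquad Q^\star\ge(1-\varepsilon)\frac cw\ \text{ if }K\ge1. \tag{4}$$

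**Lemma 5.** If $\mu\le\mu_0$, then $\mathbb E_\mu[1/S]=\infty$. If $\mu>\mu_0$, then

$$\mathbb E_\mu[1/S]\le\frac{\lambda}{\mu_0(\mu-\mu_0)}.$$

Consequently, under $q^\star$, we have $\kappa(\mu)>0$ exactly when $\mu>\mu_0$.

*Proof.* Let $R=\min\{j:Y_{w+j}=1\}$. Then $\mu_0\lambda^{R-1}\le S\le\lambda^{R-1}$, and

$$\mathbb E_\mu[\lambda^{1-R}]=\mu\sum_{r\ge1}\Big(\frac{1-\mu}{\lambda}\Big)^{r-1}.$$

This is infinite if $\mu\le\mu_0$ and equals $\mu\lambda/(\mu-\mu_0)$ otherwise. The last claim follows from (4) and Lemma 1. ∎

The next lemma shows that customers want to follow $q^\star$ as soon as it does better than always buying.

**Lemma 6.** Under $\sigma^{\rm tail}(w,\varepsilon)$ and $q^\star$, let $\ell=\int_{\mu>\mu_0}(\mu-\mu_0)(1-\kappa)\,dG$. If $\ell<L_\emptyset$, then $q^\star$ is an equilibrium with strict incentives, and its loss is $\ell$.

*Proof.* Let $z\ne\mathbf 0$. By Lemmas 1 and 5, $m_\mu(z)=0$ for $\mu\le\mu_0$ and $m_\mu(z)>0$ for $\mu>\mu_0$. Hence $h(z)>\mu_0$.

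For the remaining display, $m_\mu(\mathbf 0)=1-\kappa(\mu)$, and so

$$\int(\mu-\mu_0)\,m_\mu(\mathbf 0)\,dG=\ell-L_\emptyset<0.$$

Hence $h(\mathbf 0)<\mu_0$. The loss is $\ell$ by (1). ∎

*Proof of Theorem 5.* Let $w=c$ and $\mu>\mu_0$. We have $1-\kappa\le1/\kappa-1=\mathbb E_\mu[B_{\mathbf 0}/Q^\star]$, and we split this expectation according to $K$.

- If $K\ge2$, then $B_{\mathbf 0}=0$.
- If $K=1$, then $B_{\mathbf 0}\le\varepsilon/c$ and $Q^\star\ge1-\varepsilon\ge\varepsilon$. This case contributes at most $(1-\mu)^{c-1}$.
- The case $K=0$ contributes at most $(1-\mu)^c\,\mathbb E_\mu[1/S]/\varepsilon$.

Both $1-\mu$ and $\mu-\mu_0$ are at most $\lambda$. Lemma 5 therefore gives

$$(\mu-\mu_0)(1-\kappa)\le\lambda^c+\frac{\lambda^{c+1}}{\varepsilon\mu_0}\le\frac{\lambda^c}{\varepsilon\mu_0}.$$

Integrate and apply Lemma 6. ∎

### 5.3 No Rating-Blind Ordering Does Better (Proof of Theorem 4)

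With a long window, good products behave as if their reviews were sampled independently. The next lemma, proved in Appendix C.1, makes this precise. Let $s_q(\mu)=\sum_zP_\mu(z)q(z)$, and let $\mathbf 1$ be the all-positive display.

**Lemma 7.** Fix $c$ and $\mu$. Under $\sigma^{\rm tail}(w,1/w)$, as $w\to\infty$:

(i) Uniformly over strategies with $q(\mathbf 1)=1$,

$$\mathbb E_\mu[B_z/Q;\,K\ge c]=P_\mu(z)/s_q(\mu)+o(1).$$

(ii) If $\mu>\mu_0$, then $\mathbb E_\mu[1/Q^\star;\,K<c]\to0$.

*Proof of Theorem 4.* For (a), let $q_0=q(\mathbf 0)$. Monotonicity gives $Q\ge q_0$, and hence $\kappa\ge q_0$. Jensen's inequality gives

$$\kappa(\mu)\le\mathbb E_\mu[Q]=s_q(\mu)\le1-(1-q_0)(1-\mu)^c.$$

Substituting the two bounds into (1) yields

$$\mathrm{Loss}\ge(1-q_0)\Lambda_c+q_0L_\emptyset\ge\min\{L_\emptyset,\Lambda_c\}.$$

If $\Lambda_c\ge L_\emptyset$, Newest First attains this bound.

For (b), sum Lemma 7(i) over $z$ and add (ii). This gives $\kappa(\mu)\to s_{q^\star}(\mu)=1-(1-\mu)^c$ for every $\mu>\mu_0$. By dominated convergence, $\ell\to\Lambda_c$, and Lemma 6 applies.

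For (c), deterrence gives

$$\Lambda_c<\int_{\mu<\mu_0}(\mu_0-\mu)(1-\mu)^c\,dG\le L_\emptyset.$$

Uniqueness is proved in Appendix C.2. ∎

**Remark 3 (Nonmonotone equilibria).** Apply the proof of (a) to a display that minimizes $q$. This gives the same bound for all equilibria, with $(1-\mu)^c$ replaced by $\min\{\mu,1-\mu\}^c$ in $\Lambda_c$. If $\mu_0\ge1/2$, the optimal value in Theorem 4 is therefore optimal over all equilibria.

### 5.4 Random Is Rate-Optimal under Dispersed Tastes

The tail tests quality against a single threshold. The next result, proved in Appendix C.3, shows that no rating-blind ordering can do the same for two thresholds.

**Proposition 1.** Suppose that $G$ has a bounded density that is continuous and positive on $(0,1)$. The constants below depend only on $G$, $\mathcal F$, and $p$.

(a) For every $\mathcal F$, the loss under $\sigma^{\rm random}$ is $\Theta(1/c)$.

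(b) If $\mathbb P[\mu_0<p-\Theta<1]>0$, every equilibrium of every rating-blind ordering has loss $\Omega(1/c)$.

**Remark 4 (Small dispersion).** The gain from the tail does not vanish abruptly. Suppose that all thresholds lie in $[\mu_0,\mu_1]$ with $\mu_1<1$, and use $\mu_1$ as the parameter of the tail. Under $q^\star$, Lemmas 5 and 7 give $\kappa\to(1-(1-\mu)^c)\mathbf 1\{\mu>\mu_1\}$ as $w\to\infty$. If

$$(\mu_1-\mu_0)\,G([\mu_0,\mu_1])+(1-\mu_1)^c<L_\emptyset,$$

the proof of Lemma 6 shows that $q^\star$ is an equilibrium for large $w$. Its limiting loss is at most the left-hand side. For a bounded density, this is $O((\mu_1-\mu_0)^2)+(1-\mu_1)^c$.

## 6 Conclusions

For rational customers with identical tastes, the persistence of negative reviews accounts for both the worst ordering and the best one. If old reviews are never shown, a long negative run stops good and bad products alike. Customers must then be willing to buy after such a run, and reviews lose their value. If old reviews are shown at the right geometric rate, only bad products are stopped, and a few reviews are far more useful than an independent sample of the same size.

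Several questions remain open. First, our results take the horizon to infinity before $c$ or $w$. Long negative runs are rare, so convergence can be very slow when these parameters are large, and the optimal ordering for a given horizon is unknown. Second, timestamps or knowledge of the arrival time change the inference problem, and our results do not cover them. Third, the belief floor survives self-selection, but we do not know whether the exact limit in Theorem 2 does. Finally, with dispersed tastes we have determined the optimal rate but not the optimal ordering for each $c$.

## A Supplementary material for Sections 2 and 3

### A.1 Long-run frequencies (Lemma 1)

Fix $\mu$. Draw all past and future ratings in advance as a two-sided i.i.d. sequence. The pool $Y^{(k)}$ after $k$ purchases is a shift of this sequence. For each $k$, also draw an independent sequence of rank tuples and purchase randomizations, to be used while the pool is $Y^{(k)}$.

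Let $H_k\in\{1,2,\dots,\infty\}$ be the number of rounds spent at this pool, including the round of the purchase. Let $H_k^z$ count those rounds in which the display is $z$. These variables are fixed functions of the shifts of an i.i.d. sequence, so they are stationary and ergodic.

Given the pool, $H_k$ is geometric with mean $1/Q$. If $Q>0$, Wald's identity gives $H_k^z$ the conditional mean $B_z/Q$. Birkhoff's theorem, which also applies to nonnegative variables with infinite mean, yields

$$\frac1k\sum_{j<k}H_j\to\mathbb E_\mu[1/Q]\quad\text{almost surely.}$$

The fraction of rounds with a purchase therefore converges to $1/\mathbb E_\mu[1/Q]$. If this limit is positive, the same theorem applied to $H_k^z$ shows that the fraction of rounds with display $z$ converges to $\kappa(\mu)\mathbb E_\mu[B_z/Q]$. Bounded convergence gives the corresponding statements for expectations.

The identity $\kappa=\sum_zm_\mu(z)q(z)$ follows by averaging the purchase probability over rounds. The final inequality uses $Q\le1$. ∎

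### A.2 Existence of equilibrium (Lemma 3)

For $\eta\in(0,1)$, consider strategies with values in $[\eta,1]$. By (2), each $h(z)$ is continuous in $q$. The correspondence

$$q\mapsto\prod_z\big[\max\{\eta,D^-(h(z))\},\ \max\{\eta,D(h(z))\}\big]$$

has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $q^\eta$, whose sales are at least $s_0$ by Lemma 2.

If $\min_zq^\eta(z)=\eta$, then $\kappa(\mu)\le\eta/\min_zP_\mu(z)$. If this happened along a sequence $\eta\to0$, sales would vanish by dominated convergence. So for small $\eta$ we have $q^\eta(z)>\eta$ for all $z$, and $q^\eta$ is an equilibrium. ∎

### A.3 Finite horizons (Definition 1)

Consider the game with $T$ rounds in which each customer regards her arrival round as uniform. In Lemma 6, incentives are strict and display frequencies converge. Hence $q^\star$ is an exact equilibrium of this game for all large $T$.

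Under $\sigma^{\rm newest}$, every limit $q$ of symmetric equilibria $q_T$ of these games satisfies Definition 1. To see this, suppose that $q(z)=0$ for some $z$, and fix $\mu$ and $\eta>0$. The chain under $q$ is absorbed almost surely. So there is a block length over which its expected purchase rate is below $\eta$ from every initial display. By continuity, this also holds for $q_T$ when $T$ is large. Sales then vanish as $T\to\infty$, which contradicts the argument of Lemma 2.

Hence $q$ is positive. For each $\mu$, the chains under $q_T$ then mix uniformly in large $T$, and their frequencies converge to (2). The best-response inequalities pass to the limit. ∎

## B Supplementary material for Section 4 (Theorem 3)

**Part (a).** By Lemma 3 and Theorem 1, $h(z)>h(\mathbf 0)\ge\mu_0$ for $z\ne\mathbf 0$. So $q(z)=1$ for these displays. Writing $q(\mathbf 0)=1/(1+A)$ in (2) gives the stated form of $\kappa$.

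The posterior after $\mathbf 0$ is proportional to $dG/((1-\mu)^{-c}+A)$. Raising $A$ reweights it by a strictly increasing function. Its mean therefore rises continuously and strictly, from the mean after $c$ independent negative ratings at $A=0$, towards $\bar\mu$ as $A\to\infty$.

An equilibrium requires $h(\mathbf 0)\ge\mu_0$, with equality if $A>0$. Exactly one $A$ satisfies this, and it is positive exactly when $c$ negative reviews deter.

**Part (b).** Let $A,A'>0$ be the constants for $c$ and $c+1$. Let $\varphi,\varphi'$ be the corresponding functions $1-\kappa$. Indifference after the all-negative display gives

$$\int\varphi\,(\mu-\mu_0)\,dG=\int\varphi'\,(\mu-\mu_0)\,dG=0. \tag{5}$$

Put $x=A(1-\mu)^c$ and $\rho=(A'/A)(1-\mu)$. Then

$$r:=\frac{\varphi'}{\varphi}=\frac{\rho(1+x)}{1+\rho x}.$$

Let $\hat\mu=1-A/A'$, the point where $\rho=1$. We have $r>1$ below $\hat\mu$ and $r<1$ above it. Where $\rho\le1$, the ratio $r$ is strictly increasing in $\rho$ and nondecreasing in $x$. So $r$ is strictly decreasing in $\mu$ above $\hat\mu$.

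Suppose that $\hat\mu\le\mu_0$. Then $(r(\mu)-r(\mu_0))(\mu-\mu_0)<0$ for $\mu\ne\mu_0$. Multiplying by $\varphi$ and integrating contradicts (5). Hence $\hat\mu>\mu_0$. Using (5) again,

$$(\hat\mu-\mu_0)\int(\varphi'-\varphi)\,dG=\int(\varphi'-\varphi)(\hat\mu-\mu)\,dG>0.$$

Thus sales are strictly lower with $c+1$ reviews.

**Part (c).** The limit follows from Theorem 2. Now take any signal and any best response, and let $\varphi(\mu)$ be the probability of not buying. Customers refuse only when their posterior mean is at most $\mu_0$, so $\int\varphi\,(\mu-\mu_0)\,dG\le0$.

Pointwise, $(\varphi-\mathbf 1\{\mu\le\mu^\star\})(\mu-\mu^\star)\ge0$. Integrating and using the definition of $\mu^\star$ gives

$$(\mu^\star-\mu_0)\Big(\int\varphi\,dG-G(\mu^\star)\Big)\le\int\varphi\,(\mu-\mu_0)\,dG\le0.$$

Sales are therefore at least $1-G(\mu^\star)$. ∎

## C Supplementary material for Section 5

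### C.1 Long windows (Lemma 7)

If $K\ge c$ and $q(\mathbf 1)=1$, then $Q\ge(1-1/w)/\binom wc\ge w^{-c}/2$. By Hoeffding's inequality, the event $|K/w-\mu|>w^{-1/4}$ has probability at most $2e^{-2\sqrt w}$. Its contribution to (i) is thus at most $4w^ce^{-2\sqrt w}\to0$.

Outside this event, $K\ge c$ for large $w$, and $B_z\to P_\mu(z)$ uniformly. Hence $Q-s_q(\mu)\to0$ uniformly in $q$. Since $s_q(\mu)\ge\mu^c$, part (i) follows.

For (ii), equation (4) gives

$$\mathbb E_\mu[1/Q^\star;\,K<c]\le w(1-\mu)^w\,\mathbb E_\mu[1/S]+2w\,\mathbb P_\mu[K<c].$$

Both terms vanish, the first by Lemma 5. ∎

### C.2 Uniqueness (Theorem 4(c))

Let $q$ be a monotone equilibrium under $\sigma^{\rm tail}(w,1/w)$. The displayed reviews appear in uniformly random order. We may therefore average $q$ over displays with the same number $n$ of positive ratings, without changing the steady state. The resulting function $q(n)$ is nondecreasing, and it suffices to show that it equals $q^\star$. Below, $m_\mu(n)$, $B_n$, and $h(n)$ refer to the event $N(Z)=n$.

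**Step 1: if $q(0)=0$, then $q=q^\star$.** If also $q(1)=0$, then $Q=0$ whenever $K=0$, since at most one displayed review comes from outside the window. All products then have zero sales, which contradicts Lemma 2. So $q(1)>0$, and

$$q(1)\,Q^\star\le Q\le Q^\star.$$

By Lemma 5, $\kappa(\mu)>0$ exactly when $\mu>\mu_0$. Let $n\ge1$. Since $q(n)>0$, Lemma 1 shows that $m_\mu(n)>0$ exactly when $\mu>\mu_0$. Thus $h(n)>\mu_0$ and $q(n)=1$.

It remains to rule out a sequence $w\to\infty$ of monotone equilibria $q_w$ with $q_w(0)>0$. In such an equilibrium, $Q\ge q_w(0)>0$ and $h(0)\ge\mu_0$. Also $q_w(c)=1$, by Lemma 2 and monotonicity.

**Step 2: these equilibria have a limiting cutoff.** Let

$$A_w(\mu)=\mathbb E_\mu[1/Q;\,K<c].$$

The function $\mathbf 1\{K<c\}/Q$ is nonincreasing in every rating, so $A_w$ is nonincreasing in $\mu$. Given $K=k$, the variable $Q$ is a nondecreasing function of $S$, and $S$ is independent of $K$. So $\mathbb E_\mu[1/Q\mid K=k]$ is also nonincreasing in $\mu$. Comparing the binomial probabilities of each $k<c$ gives, for $\mu<\mu'$,

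$$\frac{A_w(\mu)}{A_w(\mu')}\ge\Big(\frac\mu{\mu'}\Big)^c\Big(\frac{1-\mu}{1-\mu'}\Big)^{w-c}\to\infty. \tag{6}$$

Pass to a subsequence along which $\sup\{\mu:A_w(\mu)\ge1\}$ converges to some $y\in[0,1]$, where $\sup\emptyset=0$. Apply (6) with a comparison point strictly between $\mu$ and $y$. This shows that $A_w(\mu)\to\infty$ for $\mu<y$ and $A_w(\mu)\to0$ for $\mu>y$.

On $\{K<c\}$ we have $1-B_0\le(1+c^2)/w$. Let $\beta_n(\mu)=\binom cn\mu^n(1-\mu)^{c-n}$. Lemmas 1 and 7(i) give

$$m_\mu(n)=\frac{A_w(\mu)\big(\mathbf 1\{n=0\}+o(1)\big)+\beta_n(\mu)/s_{q_w}(\mu)+o(1)}{A_w(\mu)+1/s_{q_w}(\mu)+o(1)}.$$

Since $s_{q_w}(\mu)\in[\mu^c,1]$, this converges to $\mathbf 1\{n=0\}$ for $\mu<y$ and to $\beta_n(\mu)$ for $\mu>y$. Hence $\int(\mu-\mu_0)\,m_\mu(n)\,dG$ converges, for $n=0$ and $n=1$ respectively, to

$$U_0=\int_0^y(\mu-\mu_0)\,dG+\int_y^1(\mu-\mu_0)(1-\mu)^c\,dG,\qquad U_1=\int_y^1(\mu-\mu_0)\,\beta_1(\mu)\,dG.$$

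**Step 3: no cutoff is possible.** If $y\le\mu_0$, then $U_0\le\int(\mu-\mu_0)(1-\mu)^c\,dG<0$. This contradicts $h(0)\ge\mu_0$.

If $\mu_0<y<1$, then $U_1>0$, so $q_w(1)=1$ for large $w$. If $y=1$, then $U_0=\bar\mu-\mu_0>0$, so $q_w(0)=1$ for large $w$. In both cases, monotonicity gives $Q\ge Q^\star$. Lemma 7(ii) then gives $A_w(\mu)\to0$ for every $\mu>\mu_0$, which contradicts $y>\mu_0$. ∎

### C.3 Rates under general tastes (Proposition 1)

Let $a_x(\mu)$ be the steady-state probability that a customer with threshold $x$ buys a product of quality $\mu$. The loss is the average over thresholds of

$$\ell(x)=\int_{\mu>x}(\mu-x)(1-a_x)\,dG+\int_{\mu<x}(x-\mu)\,a_x\,dG.$$

Fix a compact interval $I\subset(0,1)$. By Pinsker's inequality, there is $\eta>0$ such that

$$\sum_z\min\{P_{x-s}(z),P_{x+s}(z)\}\ge\tfrac12\qquad\text{for all }x\in I,\ 0\le s\le\eta/\sqrt c.$$

Suppose that $m_\mu(z)\ge kP_\mu(z)$ for all $z$ at both qualities $\mu=x\pm s$. Since the customer's decision depends on $\mu$ only through the display,

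$$\big(1-a_x(x+s)\big)+a_x(x-s)\ge k/2. \tag{7}$$

**Part (a).** Under $\sigma^{\rm random}$, inequality (7) holds with $k=1$. Multiply it by $s$ and integrate over $[0,\eta/\sqrt c]$. This gives $\ell(x)=\Omega(1/c)$ uniformly on $I=[\mu_0,(1+\mu_0)/2]$, which carries a positive mass of thresholds.

For the upper bound, a customer could buy exactly when $N(Z)/c>x$. Hoeffding's inequality then gives

$$\ell(x)\le\int|\mu-x|\,e^{-2c(\mu-x)^2}\,dG=O(1/c).$$

**Part (b).** Choose $I=[x_1,x_2]\subset(\mu_0,1)$ with a positive mass of thresholds. Put $\Delta=(x_1-\mu_0)/3$ and $\alpha=D(\mu_0+\Delta)>0$. Shrink $\eta$ so that $I'=[x_1-\eta,x_2+\eta]$ lies in $(\mu_0+2\Delta,1)$. The prior density is bounded below on $I'$. Let

$$E=\{\mu\in I':\kappa(\mu)<\alpha/2\}.$$

At each quality in $E$, a mass of at least $\alpha/2$ of customers have threshold at most $\mu_0+\Delta$ and do not buy. Each of them loses at least $\Delta$. So if $E$ has Lebesgue measure at least $\eta/(4\sqrt c)$, the loss is $\Omega(1/\sqrt c)$.

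Otherwise, fix $x\in I$. The set of $s\in[0,\eta/\sqrt c]$ for which neither $x-s$ nor $x+s$ lies in $E$ has measure at least $3\eta/(4\sqrt c)$. On this set, Lemma 1 gives (7) with $k=\alpha/2$. The integral of $s$ over this set is at least $9\eta^2/(32c)$. Hence $\ell(x)=\Omega(1/c)$ uniformly on $I$, and averaging over thresholds completes the proof. ∎
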